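\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\kb}{\overline k}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
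\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{The trace formula and weights for higher Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Grothendieck--Lefschetz trace formula for all higher Artin stacks of finite presentation over a finite field, with coefficients and in relative form, in the adic formalism of Liu and Zheng. We show that Betti numbers grow at most polynomially, that the trace of Frobenius converges absolutely, and that $L$-functions are meromorphic. We also find the optimal substitute for Deligne's estimate on weights, and determine exactly the stacks on which Deligne's estimate holds. This extends theorems of Behrend and Sun on $1$-stacks and a formula of To\"en for special stacks.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

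In \cite{LZ1,LZ2}, Liu and Zheng constructed the six operations on higher Artin stacks, with torsion and with adic coefficients. Over a finite field, such a formalism becomes a tool for counting through two theorems: the trace formula, which says that $f_!$ is summation along the fibers, and Deligne's estimate on weights. Neither is treated in those articles. Here we prove the first and find the correct form of the second.

For $1$-stacks, the trace formula is due to Behrend \cite{Beh93,Beh03} in the smooth case, and to Sun \cite{Sun} in general, using the formalism of Laszlo and Olsson \cite{LO}. Sun also bounded the weights and proved the meromorphic continuation of $L$-functions. For higher stacks, To\"en \cite[Proposition 3.22]{T1} proved a trace formula for \emph{special} stacks, those whose homotopy groups $\pi_j$ are affine, and unipotent for $j\geq2$. His formula has constant coefficients, and its Euler characteristic is defined by localizing the Grothendieck ring of varieties, without cohomology groups. In the same place he announced a formula for all stacks of finite presentation, referring to unpublished work with Vaqui\'e and Vezzosi. To our knowledge no proof has appeared.

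\subsection{The trace formula}

We state the results here for bounded coefficients. The relative statement for unbounded complexes is Theorem \ref{3th:trace}.

Let $k=\mathbb F_q$, and let $k_m\subseteq\kb$ be its extension of degree $m$. Fix a prime $\ell\nmid q$ and an isomorphism $\iota\colon\Qlb\to\mathbb C$, through which we view eigenvalues as complex numbers. By a \emph{stack} we mean a higher Artin stack of finite presentation over $k$: it is locally of finite type, and it and all its iterated diagonals are quasi-compact. It is an \emph{$n$-stack} if its values are $n$-truncated spaces.

For a stack $X$, the space $X(k)$ is $\pi$-finite: it has finitely many components, each with finitely many nontrivial homotopy groups, all finite. For a function $\phi$ on the components of a $\pi$-finite space $A$, put
\[
\int_A\phi=\sum_{a\in\pi_0(A)}\phi(a)\prod_{j\geq1}|\pi_j(A,a)|^{(-1)^j},\qquad \#A=\int_A1.
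\]
For a constructible adic complex $K$ on $X$, we write $\rH^i_c(X,K)$ for the compactly supported cohomology of $X\otimes\kb$, tensored with $\Qlb$. We write $\varphi$ for the geometric Frobenius and $t_K(x)$ for its alternating trace on the stalk of $K$ at $x\in X(k_m)$.

\begin{theorem}[Trace formula, \S\ref{3ss:trace}]\label{0th:trace}
Let $X$ be a stack and $K$ a bounded constructible adic complex on $X$.
\begin{enumerate}
\item The dimension of $\rH^i_c(X,K)$ is bounded by a polynomial in $|i|$.
\item We have
\[
\int_{X(k)}t_K=\sum_{i\in\mathbb Z}(-1)^i\Tr(\varphi,\rH^i_c(X,K)).
\]
Moreover $\sum|\alpha|^s<\infty$ for every $s>0$, where $\alpha$ runs over the eigenvalues of $\varphi$ on all the $\rH^i_c(X,K)$, with multiplicities.
\item The series $L(X,K,t)=\exp\sum_{m\geq1}\frac{t^m}m\int_{X(k_m)}t_K$ is the quotient of two entire functions of order zero.
\end{enumerate}
\end{theorem}

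\subsection{Weights}

For $x\in X(\kb)$ and $j\geq1$, the sheaf $\pi_j(X,x)$ is an algebraic group. Its reduced identity component is an extension of an abelian variety, of dimension $a_j(x)$, by a connected affine group, whose maximal tori have dimension $r_j(x)$. Let $\nu(X)$ be the largest of the numbers
\[
1,\qquad j+1\ \text{ if some }a_j(x)>0,\qquad \frac{j+1}2\ \text{ if some }r_j(x)>0.
\]
Thus $1\leq\nu(X)\leq n+1$ for an $n$-stack. All weights below are $\iota$-weights.

\begin{theorem}[Weights, \S\ref{3ss:weights}]\label{0th:weights}
Let $X$ be a stack of dimension $d$, and put $\nu=\nu(X)$.
\begin{enumerate}
\item If $F$ is a constructible adic sheaf whose stalks have weights $\leq w$, then $\rH^i_c(X,F)$ has weights
\[
\leq w+2d-\frac{2d-i}{\nu}.
\]
\item Suppose $\nu>1$. There are a locally closed substack $Z\subseteq X$, of dimension $\delta$, a sheaf $F$ on $Z$ whose stalks are pure of weight $0$, and an integer $i<2\delta$, such that the weight $2\delta-(2\delta-i)/\nu$ occurs in $\rH^i_c(Z,F)$.
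\item Deligne's bound $w+i$ holds for all sheaves on $X$ if and only if, for every $x\in X(\kb)$, the group $\pi_1(X,x)$ is affine and the reduced identity component of $\pi_j(X,x)$ is unipotent for $j\geq2$.
\end{enumerate}
\end{theorem}

For $1$-stacks, $\nu$ is $1$ or $2$, and (1) gives the two bounds of \cite[Theorem 1.4]{Sun}.

The plan of the proof is that of Behrend and Sun: cut the stack into gerbes and push forward to their coarse spaces. The direct images have infinitely many cohomology sheaves, which must be controlled on one stratification and with one finite cover. We do this in \S\ref{1} by an induction that uses no structure theory of algebraic groups. In \S\ref{2} we estimate the stalks through the Postnikov tower. The two are combined in \S\ref{3}.

Our results fall short of the main open problems of the subject. They give independence of $\ell$ only for alternating multiplicities of eigenvalues (Corollary \ref{3co:independence}). We prove neither the independence of $\ell$ of individual Betti numbers nor the semisimplicity of Frobenius in the pure case. Both are open already for varieties.

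Throughout, $\Lambda$ is the ring of integers of a finite extension of $\mathbb Q_\ell$, with maximal ideal $\fm$ and residue field $\kappa$. Schemes and algebraic spaces are of finite presentation over $k$, and stratifications are finite.

\section{Stratifiable complexes}\label{1}

This chapter shows that $f_!$ preserves a uniform form of constructibility. In \S\ref{1ss:recall} we list the results that we use. In \S\ref{1ss:uniform} we define uniform sets of sheaves, and in \S\ref{1ss:direct} we prove that they are stable under direct image.

\subsection{Recollections}\label{1ss:recall}

For a stack $X$, let $\rD(X)$ be the category of bounded above constructible $\fm$-adic complexes of \cite[\S2.3]{LZ2}. Let $\rD(X,\kappa)$ be the category of bounded above constructible complexes of $\kappa$-modules. We write $K_0\in\rD(X,\kappa)$ for the derived reduction of $K\in\rD(X)$ modulo $\fm$. Our stacks satisfy the finiteness conditions of \cite[\S2.2]{LZ2}. The following facts are in \cite{LZ1} and \cite[\S\S0.2, 1.3, 2.2--2.4]{LZ2}.
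\begin{enumerate}
\item[(F1)] The functors $f^*$, $f_!$, $\otimes$ preserve both categories and commute with $K\mapsto K_0$. They satisfy base change and the projection formula, and there is a localization triangle for an open substack and its complement. On separated schemes they are the usual operations.
\item[(F2)] Both categories have a usual t-structure, for which $f^*$ is t-exact. For each $f$ there is an integer $c$ with $f_!\rD^{\leq0}\subseteq\rD^{\leq c}$. Objects of the heart are called \emph{sheaves}.
\item[(F3)] If $f$ is smooth of relative dimension $e$, then $f^*(e)[2e]$ is right adjoint to $f_!$, and the counit is compatible with base change.
\item[(F4)] A smooth hypercovering gives a descent spectral sequence for ordinary cohomology.
\end{enumerate}
By (F3), if $X$ is smooth of dimension $\delta$, then
\begin{equation}\label{1eq:duality}
\rH^i_c(X)\simeq\rH^{2\delta-i}(X)^\vee(-\delta).
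\end{equation}
Omitted coefficients are $\Qlb$.

Higher Artin stacks may be defined equivalently with smooth atlases and the \'etale topology, or with flat atlases and the fppf topology \cite{T2}. Homotopy sheaves and truncations are taken in the fppf topology. A stack $X$ is a \emph{gerbe over $M$} if $M=\pi_0(X)$ is an algebraic space and $X\to M$ is flat. This condition is stable under base change on $M$. We use three results of To\"en.
\begin{enumerate}
\item[(G1)] Every stack has a stratification by gerbes \cite[Corollaire 2.5]{T1}.
\item[(G2)] At a point $x$ with values in a field, $\pi_j(X,x)$ is a group scheme of finite type for $j\geq1$ \cite[Corollaire 2.9]{T1}.
\item[(G3)] If $X$ is a gerbe over a field, so are its truncations $\tau_{\leq j}X$. The morphism $\tau_{\leq j}X\to\tau_{\leq j-1}X$ is smooth, and is locally an Eilenberg--MacLane stack $K(\pi_j,j)$ \cite[proof of Proposition 2.6]{T1}.
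\end{enumerate}

\subsection{Uniform sets of sheaves}\label{1ss:uniform}

A $\kappa$-sheaf on a scheme is \emph{unipotent} if, on each connected component, it is a finite successive extension of the constant sheaf $\kappa$. Let $T\to X$ be a surjective morphism from a scheme to a stack. Denote by $\cU(T)$ the category of constructible $\kappa$-sheaves on $X$ whose pullback to $T$ is unipotent. It is closed under kernels, cokernels, extensions and tensor products.

\begin{definition}
A set of constructible $\kappa$-sheaves on $X$ is \emph{uniform} if it is contained in some $\cU(T)$. A complex $K\in\rD(X)$ is \emph{stratifiable} if the set $\{\cH^i(K_0)\}_{i\in\mathbb Z}$ is uniform.
\end{definition}

This is a variant of the notion used in \cite{Beh03,Sun}. Finite sets are uniform, so bounded complexes are stratifiable. A finite union of uniform sets is uniform, as one sees by taking an atlas of $T\times_XT'$. Uniformity is preserved by pullback, and can be tested after pullback along a surjective morphism.

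\begin{lem}\label{1le:strata}
Let $\cS$ be a uniform set on an algebraic space $M$. There are a stratification of $M$ by smooth connected affine schemes $M_a$, and connected Galois \'etale covers $M'_a\to M_a$, such that every member of $\cS$ is lisse on $M_a$ and unipotent on $M'_a$. Its simple constituents on $M_a$ are then representations of $\Gal(M'_a/M_a)$.
\end{lem}

\begin{proof}
Say $\cS\subseteq\cU(T)$. By Noetherian induction it suffices to find one nonempty open stratum. So we may assume that $M$ is a smooth connected affine scheme, and shrink it freely. The generic fiber of $T\to M$ has a point over a finite normal extension of the function field of $M$. After shrinking, this point extends to an $M$-morphism $M''\to T$, where $M''\to M'$ is finite, radicial and surjective, and $M'\to M$ is a connected Galois \'etale cover. The members of $\cS$ are unipotent on $M''$, hence on $M'$, hence lisse on $M$. Finally, a normal subgroup that acts unipotently on a simple representation acts trivially.
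\end{proof}

\subsection{Direct images}\label{1ss:direct}

\begin{theorem}\label{1th:uniform}
Let $f\colon X\to Y$ be a morphism of stacks. If $\cS$ is uniform on $X$, then $\{\rR^if_!F\mid F\in\cS,\ i\in\mathbb Z\}$ is uniform on $Y$. Consequently $f_!$ preserves stratifiable complexes.
\end{theorem}

We first isolate the main step.

\begin{lem}\label{1le:neutral}
Let $f\colon X\to Y$ be a gerbe over a connected scheme, with a section $s$. Let $\cC$ be the category of constructible $\kappa$-sheaves $F$ on $X$ such that $s^*F$ is unipotent. Assume that $\rR^bs_!\kappa\in\cC$ for all $b$. Then $\rR^if_!F$ is unipotent for all $F\in\cC$ and all $i$.
\end{lem}

\begin{proof}
As $\pi_0(X)=Y$, an atlas of $X$ factors through $s$ locally for the fppf topology. Hence the objects of $\cC$ are lisse of constant rank, and $\cC$ is closed under duals. Since $f_!s_!\kappa=\kappa$, the complex $s_!\kappa$ is nonzero. Let $R=\rR^ts_!\kappa$ be its highest nonzero cohomology sheaf. For $F\in\cC$, put
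\[
N=s_!s^*(F\otimes R^\vee)[t]\simeq F\otimes R^\vee\otimes s_!\kappa[t].
\]
Then $N$ lies in $\rD^{\leq0}$, its cohomology sheaves lie in $\cC$, and $\cH^0(N)=F\otimes R^\vee\otimes R$ surjects onto $F$. We obtain a fiber sequence
\begin{equation}\label{1eq:triangle}
N'\to N\to F
\end{equation}
in which $N'$ also lies in $\rD^{\leq0}$ and has cohomology sheaves in $\cC$. Moreover $f_!N=s^*(F\otimes R^\vee)[t]$ is a shift of a unipotent sheaf.

We show first that the sheaves $\rR^if_!F$ are lisse. Fix a specialization from a geometric point $y'$ of $Y$ to a geometric point $y$. For $L\in\rD(X,\kappa)$, let $\Psi(L)$ be the cone of $(f_!L)_y\to(f_!L)_{y'}$. The functor $\Psi$ is exact, and $\Psi(\rD^{\leq0})\subseteq\rD^{\leq c_0}$ for some $c_0$ by (F2). Suppose that $\Psi(\cC)\subseteq\rD^{\leq c}$ for some $c$. Then $\Psi(\tau^{\geq-m}N')\in\rD^{\leq c}$ for all $m$, and $\Psi(\tau^{<-m}N')\in\rD^{\leq c}$ for large $m$. So $\Psi(N')\in\rD^{\leq c}$. Since $\Psi(N)=0$, we get
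\[
\Psi(F)\simeq\Psi(N')[1]\in\rD^{\leq c-1}.
\]
Thus $\Psi(\cC)\subseteq\rD^{\leq c-1}$, and by iteration $\Psi$ vanishes on $\cC$. All specialization maps of the constructible sheaves $\rR^if_!F$ are therefore bijective, so these sheaves are lisse.

We now prove unipotence by descending induction on $i$, for all $F\in\cC$ at once. The assertion holds for large $i$ by (F2). The sheaf $\cH^{i+1}(f_!N')$ has a finite filtration whose graded pieces are lisse subquotients of the sheaves $\rR^af_!\cH^b(N')$ with $a+b=i+1$ and $b\leq0$. Here $a>i$, so $\cH^{i+1}(f_!N')$ is unipotent. By \eqref{1eq:triangle} we have an exact sequence of lisse sheaves
\[
\cH^i(f_!N)\to\rR^if_!F\to\cH^{i+1}(f_!N').
\]
The outer terms are unipotent, hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1th:uniform}]
The second assertion follows from the first and the spectral sequence $\rR^af_!\cH^b(K_0)\Rightarrow\cH^{a+b}((f_!K)_0)$. The first assertion is stable under composition, by the Leray spectral sequence. It may be checked on the strata of a stratification of $X$, by localization. It may also be checked after a surjective base change on $Y$.

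We argue by induction on an integer $n\geq0$ such that every base change of $f$ to a scheme is an $n$-stack. We may assume that $Y$ is an affine scheme.

Let $n=0$. By Lemma \ref{1le:strata}, we may assume that $X$ is affine and that every member of $\cS$ is a successive extension of sheaves from a finite list $L_1,\dots,L_r$. Only finitely many of the sheaves $\rR^if_!L_a$ are nonzero, so they all lie in some $\cU(T)$. Then so does $\rR^if_!F$ for every $F\in\cS$.

Let $n\geq1$. By (G1) we may assume that $X$ is a gerbe over some $M$. Then $f$ factors through $M$, and the case $n=0$ applies to $M\to Y$. So we may assume that $f$ is itself a gerbe. After base change along an atlas of $X$, we may assume that $Y$ is a scheme and that $f$ has a section $s$. The section is surjective, and its base changes to schemes are $(n-1)$-stacks. By induction, $\cS\cup\{\rR^bs_!\kappa\}_b$ is contained in $\cU(T)$ for some $T\to X$.

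Choose an atlas $Y'$ of $T\times_{X,s}Y$. It surjects onto $Y$, and the composite $Y'\to Y\to X$ factors through $T$. After base change to each connected component of $Y'$, the hypothesis of Lemma \ref{1le:neutral} holds and $\cS\subseteq\cC$. That lemma finishes the proof.
\end{proof}

\section{Gerbes over a finite field}\label{2}

This chapter treats stacks with a single point. In \S\ref{2ss:series} we set up the bookkeeping of degrees and weights. In \S\ref{2ss:EM} we compute the cohomology of Eilenberg--MacLane stacks. In \S\ref{2ss:postnikov} we pass to arbitrary gerbes.

\subsection{Weight series}\label{2ss:series}

A \emph{Frobenius module} over $k_m$ is a bounded above graded $\Qlb$-vector space $V$, finite-dimensional in each degree, with a graded automorphism. An eigenvalue $\alpha$ has weight $w(\alpha)=2\log|\alpha|/\log q^m$, which does not change when $k_m$ is enlarged. Put
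\[
P(V)=\sum_i\ \sum_{\alpha\text{ on }V^i}u^iv^{w(\alpha)}.
\]
We write $\preceq$ for the coefficientwise order on such series.

We call $V$ \emph{convergent} if $\sum|\alpha|^s<\infty$ for every $s>0$. Equivalently, $P(V)$ converges at $u=1$ for every real $v>1$. In this case we put $\Tr(V)=\sum_i(-1)^i\sum_{\alpha\text{ on }V^i}\alpha$. Convergent modules are closed under tensor products, and $P$ and $\Tr$ are multiplicative.

For $K\in\rD(X)$ and $x\in X(k_m)$, let $K_x$ be the cohomology of the stalk at $x$, tensored with $\Qlb$. Following \cite{Beh03,Sun}, we call $K$ \emph{convergent} if every $K_x$ is, and we then put $t_K(x)=\Tr(K_x)$.

\begin{lem}\label{2le:ss}
Let $\rE_2^{a,b}\Rightarrow H^{a+b}$ be a Frobenius equivariant spectral sequence of finite-dimensional spaces, with $a$ and $b$ bounded above. Grade $\rE_2$ by total degree. Then $P(H)\preceq P(\rE_2)$. If $\rE_2$ is convergent, then so is $H$, and $\Tr(H)=\Tr(\rE_2)$.
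\end{lem}

\begin{proof}
Only the last equality needs an argument. By convergence, each generalized eigenspace of $\rE_2$ has finite total dimension. Its Euler characteristic therefore equals that of the corresponding generalized eigenspace of $H$. Multiply by the eigenvalue and sum, using absolute convergence.
\end{proof}

The same argument shows that $\Tr$ is additive in long exact sequences of convergent modules. On the side of points we use the identity
\begin{equation}\label{2eq:fubini}
\int_A\phi=\int_{b\in B}\int_{A_b}\phi
\end{equation}
for a map of spaces $A\to B$ whose base and homotopy fibers $A_b$ are $\pi$-finite. It follows from the homotopy exact sequence and the orbit formula for the action of $\pi_1(B,b)$ on $\pi_0(A_b)$. The same sequence shows that $A$ is $\pi$-finite.

\subsection{Eilenberg--MacLane stacks}\label{2ss:EM}

Let $G$ be a group scheme of finite type over $k$, and $G^\circ$ its reduced identity component. Let $a$ be the dimension of the abelian quotient of $G^\circ$, and $r$ the dimension of a maximal torus. We recall the classical description of the cohomology of $G^\circ$; see \cite[\S7]{MM} for the statement on Hopf algebras and \cite[Sommes trig., \S8]{SGA} for the weights of affine groups.

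The Hopf algebra $\rH^*(G^\circ)$ is the exterior algebra on its space $V_G$ of primitive elements. Among the eigenvalues on $V_G$, there are $2a$ in degree $1$ and of weight $1$. Each of the remaining $r$ eigenvalues has degree $2c-1$ and weight $2c$ for some $c\geq1$, and $c=1$ if $G$ is commutative. By Grothendieck's trace formula and duality,
\begin{equation}\label{2eq:order}
|G^\circ(k)|=q^{\dim G}\prod_{\alpha\text{ on }V_G}(1-\alpha^{-1}).
\end{equation}

Below, $\Sym$ denotes the free graded-commutative algebra, and $V[-j]$ is $V$ with degrees raised by $j$.

\begin{lem}\label{2le:EM}
Let $j\geq1$. Assume that $G$ is commutative, or that $j=1$ and $G$ is connected. Then $\Phi=K(G,j)$ is smooth and geometrically connected of dimension $(-1)^j\dim G$. In each degree, $\rH^*(\Phi)$ and $\Sym(V_G[-j])$ have the same Frobenius eigenvalues. In particular $\rH^*_c(\Phi)$ is convergent, and
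\[
\Tr(\rH^*_c(\Phi))=|G^\circ(k)|^{(-1)^j}.
\]
\end{lem}

\begin{proof}
The assertions on smoothness and dimension are standard. For the cohomology we use the bar spectral sequence, as in topology \cite{RS}. Suppose that the loop stack $\Omega$ of $\Phi$ is smooth, and that $\rH^*(\Omega)=\Sym(W)$ with $W$ primitive and in positive degrees. The base point is then a smooth atlas with \v Cech nerve $\Omega^\bullet$. By (F4) and the K\"unneth formula, there is a spectral sequence converging to $\rH^*(\Phi)$ whose first page is the cobar complex of $\Sym(W)$. By Koszul duality,
\[
\rE_2=\Sym(W[-1]),
\]
with $W^b$ placed in bidegree $(1,b)$.

Let $j=1$. The morphism $BG_{\mathrm{red}}\to BG$ is representable, finite, radicial and surjective, so we may assume that $G$ is smooth. If $G$ is connected, take $W=V_G$. Then $\rE_2$ lies in even total degrees, and the spectral sequence degenerates. If $G$ is commutative, then $BG^\circ\to BG$ is geometrically a finite Galois cover. Its deck transformations are induced by conjugation, so they act trivially on cohomology. Hence $\rH^*(BG)=\rH^*(BG^\circ)$.

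Let $j\geq2$, so that $\Omega=K(G,j-1)$ is smooth. The algebra $\rH^*(\Omega)$ is a connected graded-commutative Hopf algebra in characteristic zero, hence is free \cite[\S7]{MM}. By induction its Poincar\'e series is that of a free algebra on generators of degree $j$. The Poincar\'e series of a free algebra determines the degrees of its generators. So $\rH^*(\Omega)=\Sym(W)$ with $W=\rH^j(\Omega)$, which is primitive for reasons of degree. Now $\rE_2^{a,b}$ vanishes unless $b=aj$, so the spectral sequence degenerates.

The weights of $V_G$ are positive, so \eqref{1eq:duality} shows that $\rH^*_c(\Phi)$ is convergent. The generators have odd degree when $j$ is even, and even degree when $j$ is odd. Hence the trace is the right side of \eqref{2eq:order} raised to the power $(-1)^j$.
\end{proof}

\begin{lem}\label{2le:constant}
Let $Z$ be a gerbe over $k$ with a point $s\in Z(k)$ such that $\pi_1(Z,s)$ is connected. Then every sheaf in $\rD(Z)$ is a pullback from $\Spec k$.
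\end{lem}

\begin{proof}
Put $G=\pi_1(Z,s)$. Pulling back along $BG_{\mathrm{red}}\to BG=\tau_{\leq1}Z$ does not change the category of sheaves, so we may assume that $G$ is smooth. By (G3), the loop stack of $Z$ is built over $G$ by fibrations with fibers $K(\pi_j,j-1)$, $j\geq2$. So $s\colon\Spec k\to Z$ is smooth with geometrically connected fibers.

By base change and duality on the fibers, the fiber of the counit $s_!s^!\Lambda\to\Lambda$ lies in $\rD^{\leq-1}$. By the projection formula the same holds for $s_!s^!F\to F$, for every sheaf $F$. Hence, for sheaves $F$ and $F'$,
\[
\Hom(s^*F,s^*F')=\Hom(s_!s^!F,F')=\Hom(F,F').
\]
Thus $s^*$ is fully faithful on sheaves. If $p\colon Z\to\Spec k$ is the projection, then $F$ and $p^*s^*F$ have isomorphic images under $s^*$, so they are isomorphic.
\end{proof}

Call a gerbe $\Phi$ over $k$ \emph{elementary of level $j\geq1$} if its homotopy sheaves vanish outside degree $j$, and if $\pi_1$ is connected.

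\begin{lem}\label{2le:elementary}
Let $\Phi$ be elementary of level $j$. Then $\Phi\simeq K(G,j)$ for a group scheme $G$ over $k$, and $\Phi(k)$ is connected and $\pi$-finite. For $K\in\rD(\Phi)$ and $x\in\Phi(k)$, we have
\[
P(\rH^*_c(\Phi,K))\preceq P(K_x)\,P(\rH^*_c(\Phi)).
\]
If $K$ is convergent, then $\Tr(\rH^*_c(\Phi,K))=\int_{\Phi(k)}t_K$.
\end{lem}

\begin{proof}
Let $j=1$. A $1$-stack that is a gerbe over a finite field has a rational point \cite[6.4.2]{Beh03}, so $\Phi=BG$. By Lang's theorem, $\Phi(k)=BG(k)$ is the classifying space of the finite group $G(k)$.

Let $j\geq2$. The sheaf $\pi_j$ descends to a commutative group scheme $G$ of finite type over $k$, and $\Phi$ is classified by an element of $\rH^{j+1}_{\mathrm{fppf}}(k,G)$ \cite[\S7.2.2]{Lur}. As $k$ is perfect, $\rH^i_{\mathrm{fppf}}(k,G)$ is the Galois cohomology of the torsion group $G(\kb)$, which vanishes for $i\geq2$. So $\Phi\simeq K(G,j)$. The only nontrivial homotopy groups of $\Phi(k)$ are $\pi_j=G(k)$ and $\pi_{j-1}=\rH^1(k,G)$. We have $\rH^1(k,G^\circ)=0$ by Lang's theorem, and $\rH^0$ and $\rH^1$ of the finite group $\pi_0(G)$ have equal orders. Therefore $|G(k)|/|\rH^1(k,G)|=|G^\circ(k)|$.

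In both cases we get, by Lemma \ref{2le:EM},
\[
\#\Phi(k)=|G^\circ(k)|^{(-1)^j}=\Tr(\rH^*_c(\Phi)).
\]
By Lemma \ref{2le:constant} and the projection formula, the spectral sequence $\rH^a_c(\Phi,\cH^bK)\Rightarrow\rH^{a+b}_c(\Phi,K)$ has second page $\rH^*_c(\Phi)\otimes K_x$. Now apply Lemma \ref{2le:ss}.
\end{proof}

\subsection{The Postnikov tower}\label{2ss:postnikov}

Let $x$ be a point of a stack $X$ over a finite field, and put $G_j=\pi_j(X,x)$. Define
\[
W_x=\bigoplus_{j\geq1}V_{G_j}[-j],\qquad Q_x=P(\Sym(W_x)^\vee).
\]
The space $W_x$ is finite-dimensional with positive weights. The series $Q_x$ is the product, over the eigenvalues on $W_x$, of degree $e$ and weight $w$ say, of the factors
\begin{equation}\label{2eq:factors}
(1-u^{-e}v^{-w})^{-1}\quad(e\text{ even}),\qquad 1+u^{-e}v^{-w}\quad(e\text{ odd}).
\end{equation}
The pairs $(e,w)$ that occur are $(j+1,1)$ for abelian parts, $(j+1,2)$ for tori with $j\geq2$, and $(2c,2c)$ for the affine part of $G_1$. By the definition of $\nu(X)$, we conclude that
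\begin{equation}\label{2eq:slope}
\text{every monomial $u^{-e}v^{-w}$ of $Q_x$ satisfies }w\geq e/\nu(X).
\end{equation}

\begin{proposition}\label{2pr:gerbe}
Let $X$ be a gerbe over $k$ of dimension $\delta$, let $x\in X(k_m)$, and let $K\in\rD(X)$. Then
\[
P(\rH^*_c(X,K))\preceq(uv)^{2\delta}\,Q_x\,P(K_x).
\]
The space $X(k)$ is $\pi$-finite. If $K$ is convergent, then so is $\rH^*_c(X,K)$, and $\Tr(\rH^*_c(X,K))=\int_{X(k)}t_K$.
\end{proposition}

\begin{proof}
By \cite[6.4.2]{Beh03} we may write $\tau_{\leq1}X=BG$. Put $\Gamma=\pi_0(G)$. By (G3) we have a tower of gerbes over $k$,
\[
X=X_n\to X_{n-1}\to\dots\to X_1=BG\to X_0=B\Gamma,
\]
with $X_j=\tau_{\leq j}X$ for $j\geq1$. The fibers of $X_j\to X_{j-1}$ over points with values in finite fields are elementary of level $j$. Let $K_j\in\rD(X_j)$ be the direct image of $K$ with compact supports.

For the inequality we may enlarge $k$, and so assume that $x$ is rational. We write $x$ also for its images in the $X_j$. Let $\Phi_j$ be the fiber of $X_j\to X_{j-1}$ through $x$. Base change and Lemma \ref{2le:elementary} give
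\[
P(K_{j-1,x})\preceq P(K_{j,x})\,P(\rH^*_c(\Phi_j)).
\]
For any $L\in\rD(B\Gamma)$, the module $\rH^*_c(B\Gamma,L)$ is the space of invariants of $\Gamma(\kb)$ in $L_x$. This follows from the unit and trace maps of the finite \'etale cover $x\colon\Spec k\to B\Gamma$. Finally, $\sum_j\dim\Phi_j=\delta$, so Lemma \ref{2le:EM} and \eqref{1eq:duality} give $\prod_jP(\rH^*_c(\Phi_j))=(uv)^{2\delta}Q_x$. This proves the inequality.

Return to the original field $k$, and let $K$ be convergent. The inequalities just used show that all the $K_j$ and $\rH^*_c(X,K)$ are convergent. Apply Lemma \ref{2le:elementary} to the fibers of $X_j\to X_{j-1}$ over all rational points. With \eqref{2eq:fubini}, it shows that each $X_j(k)$ is $\pi$-finite and that $\int_{X_j(k)}t_{K_j}$ is independent of $j$.

It remains to treat a convergent complex $L$ on $B\Gamma$, with base point $x_0$. The groupoid of $k$-points is the quotient of the set $\Gamma(\kb)$ by twisted conjugation. So
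\[
\int_{B\Gamma(k)}t_L=\frac1{|\Gamma(\kb)|}\sum_{\gamma\in\Gamma(\kb)}\Tr(\gamma\varphi,L_{x_0})=\Tr(\varphi,L_{x_0}^{\Gamma(\kb)}),
\]
where all traces are alternating and absolutely convergent. The right side is $\Tr(\rH^*_c(B\Gamma,L))$.
\end{proof}

\section{The trace formula and weights}\label{3}

We now prove the theorems of the introduction. In \S\ref{3ss:spaces} we treat unbounded complexes on algebraic spaces. In \S\ref{3ss:trace} we prove the trace formula and its consequences. In \S\ref{3ss:weights} we prove the estimate on weights and its optimality.

\subsection{Algebraic spaces}\label{3ss:spaces}

We use two theorems on a smooth connected separated scheme $M$. First, an irreducible lisse $\Qlb$-sheaf on $M$ is $\iota$-pure (\cite[Corollaire VII.8]{Laf}, completed in \cite[\S1]{Del12}). Second, if $F$ is $\iota$-pure of weight $w$, then $\rH^c_c(M,F)$ has weights $\leq w+c$ \cite[3.3.4, 3.3.10]{Del80}. The following lemma adapts an argument of Behrend and Sun.

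\begin{lem}\label{3le:space}
Let $M$ be an algebraic space and $L\in\rD(M)$ a stratifiable complex. There are a stratification of $M$ by smooth connected affine schemes $M_a$, and a constant $C$, with the following properties.
\begin{enumerate}
\item The series $P(L_y)=\sum n^a_{i,w}u^iv^w$ is the same at all closed points $y$ of $M_a$.
\item We have
\[
P(\rH^*_c(M_a,L))\preceq\sum_{i,w}\ \sum_{c=0}^{2\dim M_a}P(U_{i,w,c}),
\]
where $U_{i,w,c}$ is concentrated in degree $i+c$, has weights $\leq w+c$, and has dimension $\leq Cn^a_{i,w}$.
\item If $L$ is convergent, so is $\rH^*_c(M,L)$, and $\Tr(\rH^*_c(M,L))=\sum_{y\in M(k)}t_L(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{1le:strata} to the sheaves $\cH^i(L_0)$. By induction on $n$, the cohomology sheaves of the derived reduction of $L$ modulo $\fm^n$ are lisse on $M_a$. So $\cH^i(L)$ is lisse on $M_a$. The irreducible constituents of $\cH^i(L)\otimes\Qlb$ are pure, which gives (1).

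The sheaf $\cH^i(L)/\fm$ embeds in $\cH^i(L_0)$. Hence $\pi_1(M'_a)$ acts on $\cH^i(L)$ through a pro-$\ell$ group, and likewise on every constituent $F$. So the simple constituents of the reduction of a lattice in $F$ are among the finitely many simple $\overline{\mathbb F}_\ell$-representations of $\Gal(M'_a/M_a)$. Let $C$ bound the compactly supported Betti numbers of the corresponding sheaves, for all $a$. Then
\[
\dim\rH^c_c(M_a,F)\leq C\operatorname{rank}F.
\]
Let $U_{i,w,c}$ be the sum of the spaces $\rH^c_c(M_a,F)$ over the constituents $F$ of weight $w$ of $\cH^i(L)\otimes\Qlb$, counted with multiplicity. Then (2) follows from Deligne's theorem and the spectral sequence $\rH^c_c(M_a,\cH^iL)\Rightarrow\rH^{c+i}_c(M_a,L)$.

If $L$ is convergent, these bounds show that the second page of that spectral sequence is convergent. Lemma \ref{2le:ss} and Grothendieck's trace formula for each $\cH^i(L)$ then give (3) on $M_a$. Sum over the strata.
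\end{proof}

\subsection{The trace formula}\label{3ss:trace}

\begin{theorem}\label{3th:trace}
Let $f\colon X\to Y$ be a morphism of stacks, and let $K\in\rD(X)$ be stratifiable and convergent. Then $f_!K$ is stratifiable and convergent. For every $y\in Y(k_m)$, the space $X_y(k_m)$ is $\pi$-finite, and
\[
t_{f_!K}(y)=\int_{X_y(k_m)}t_K.
\]
\end{theorem}

\begin{proof}
Stratifiability is Theorem \ref{1th:uniform}. For the rest, base change allows us to replace $k$ by $k_m$ and assume $Y=\Spec k$. Both sides of the formula are additive over a stratification of $X$. By (G1) we may therefore assume that $\pi\colon X\to M$ is a gerbe over an algebraic space.

The complex $L=\pi_!K$ is stratifiable by Theorem \ref{1th:uniform}. Its stalks are the cohomology groups of the fibers of $\pi$, which are gerbes over finite fields. By Proposition \ref{2pr:gerbe}, $L$ is convergent and $t_L(y)=\int_{X_y(k)}t_K$ for $y\in M(k)$. By Lemma \ref{3le:space}, $\rH^*_c(X,K)=\rH^*_c(M,L)$ is convergent, with trace
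\[
\sum_{y\in M(k)}\int_{X_y(k)}t_K=\int_{X(k)}t_K.\qedhere
\]
\end{proof}

\begin{proposition}\label{3pr:growth}
Let $K\in\rD(X)$ be bounded, and put
\[
N=\max_{x\in X(\kb)}\ \sum_{j\text{ odd}}\bigl(2a_j(x)+r_j(x)\bigr).
\]
If $N=0$, then $\rH^*_c(X,K)$ is finite-dimensional. If $N>0$, then $\dim\rH^i_c(X,K)=O(|i|^{N-1})$ as $i\to-\infty$.
\end{proposition}

\begin{proof}
We may again assume that $\pi\colon X\to M$ is a gerbe. Apply Lemma \ref{3le:space} (2) to $\pi_!K$, and Proposition \ref{2pr:gerbe} at one closed point of each stratum. The Poincar\'e series of $\rH^*_c(X,K)$ is then bounded coefficientwise by a finite sum of series $Q_x(u,1)$, each multiplied by a Laurent polynomial in $u$. The factors of \eqref{2eq:factors} with $e$ even are those coming from $G_j$ with $j$ odd. So each $Q_x$ has at most $N$ of them, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:trace}]
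A bounded complex is stratifiable and convergent. So (1) and (2) follow from Proposition \ref{3pr:growth} and Theorem \ref{3th:trace}. Applying the trace formula over every $k_m$, we get for small $|t|$
\begin{equation}\label{3eq:L}
L(X,K,t)=\frac{\prod_{i\text{ odd}}\det(1-t\varphi,\rH^i_c(X,K))}{\prod_{i\text{ even}}\det(1-t\varphi,\rH^i_c(X,K))}.
\end{equation}
Since $\sum|\alpha|^s<\infty$ for every $s>0$, both products define entire functions of order zero. This proves (3).
\end{proof}

Formula \eqref{3eq:L} holds, with the same proof, for every stratifiable convergent $K$. For such $K$ and $z\in\mathbb C^\times$, let $\chi_z(X,K)$ be the alternating sum of the multiplicities of $z$ as an eigenvalue on the $\rH^i_c(X,K)$. This is a finite sum.

\begin{corollary}[Independence of $\ell$]\label{3co:independence}
Let $K$ and $K'$ be stratifiable convergent complexes on $X$, for two choices $(\ell,\iota)$ and $(\ell',\iota')$. Assume that $t_K=t_{K'}$ on $X(k_m)$ for all $m$. Then $t_{f_!K}=t_{f_!K'}$ for every morphism of stacks $f\colon X\to Y$, and $\chi_z(X,K)=\chi_z(X,K')$ for all $z$. In particular, $\chi_z(X,\mathbb Z_\ell)$ is independent of $\ell$ and $\iota$.
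\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{3th:trace}. By \eqref{3eq:L}, the integer $-\chi_z(X,K)$ is the order of $L(X,K,t)$ at $t=z^{-1}$. This function depends only on $t_K$.
\end{proof}

\subsection{Weights}\label{3ss:weights}

The optimality in Theorem \ref{0th:weights} rests on the following lemma. It says that an extremal generator of $W_x$ is not cancelled in the Postnikov tower.

\begin{lem}\label{3le:survive}
Let $Z$ be a gerbe over $k$ of dimension $\delta$, with a rational point $x$ such that $\pi_1(Z,x)$ is connected. Suppose that $\nu=\nu(Z)>1$. Then for some $e>0$ the weight $2\delta-e/\nu$ occurs in $\rH^{2\delta-e}_c(Z)$.
\end{lem}

\begin{proof}
For a gerbe $S$ over $k$, put $A^e(S)=\rH_c^{2\dim S-e}(S)(\dim S)$. This vanishes for $e<0$. Put $Z_j=\tau_{\leq j}Z$, and let $\Phi_j=K(G_j,j)$ be the fiber of $Z_j\to Z_{j-1}$ through $x$. By Lemma \ref{2le:constant}, the Leray spectral sequence of this morphism has second page
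\[
A^a(Z_{j-1})\otimes A^b(\Phi_j)\Rightarrow A^{a+b}(Z_j).
\]
Its differential $d_r$ goes from position $(a,b)$ to position $(a-r,b+r-1)$. By Proposition \ref{2pr:gerbe} and \eqref{2eq:slope}, the term in position $(a,b)$ has weights $\leq-(a+b)/\nu$.

As $\nu>1$, there is an index $j$ such that $V_{G_j}$ has an eigenvalue of degree $1$ and weight $(j+1)/\nu$. Put $e=j+1$. By Lemma \ref{2le:EM}, the weight $-e/\nu$ occurs in position $(0,e)$ of the spectral sequence for $Z_j\to Z_{j-1}$. No differential leaves that position. Those that enter it come from terms with $a+b=e+1$, whose weights are $\leq-(e+1)/\nu$. So the weight $-e/\nu$ occurs in $A^e(Z_j)$.

Now let $j'>j$, and consider position $(e,0)$ in the spectral sequence for $Z_{j'}\to Z_{j'-1}$. No differential enters it. Those that leave it land in positions $(e-r,r-1)$ with $2\leq r\leq e$. These terms vanish, because $A^b(\Phi_{j'})=0$ for $0<b\leq j'$ by Lemma \ref{2le:EM}. By induction on $j'$, the weight $-e/\nu$ occurs in $A^e(Z)$.
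\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:weights}]
For (1), note that the bound is nondecreasing in $d$, since $\nu\geq1$. So it suffices to prove it, with the given $\nu$, on each piece of a stratification. By (G1) and Theorem \ref{1th:uniform}, we may assume that $\pi\colon X\to M$ is a gerbe, and that $M$ is one of the strata of Lemma \ref{3le:space} for $L=\pi_!F$. Let $b=\dim M$, and let $\delta$ be the dimension of the fiber over a closed point $y$. Then $b+\delta\leq d$, as $\pi$ is flat.

By Proposition \ref{2pr:gerbe} and \eqref{2eq:slope}, the part of $L_y$ in degree $2\delta-e$ has weights $\leq w+2\delta-e/\nu$. By Lemma \ref{3le:space} (2), every weight of $\rH^i_c(X,F)$ is at most $w+2\delta-e/\nu+c$ for some $e$ and $c$ with $i=2\delta-e+c$ and $0\leq c\leq2b$. Finally,
\begin{align*}
2\delta-\frac e\nu+c&=2(b+\delta)-(2b-c)-\frac e\nu\\
&\leq2(b+\delta)-\frac{2(b+\delta)-i}\nu\ \leq\ 2d-\frac{2d-i}\nu.
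\end{align*}

For (2), choose $x\in X(\kb)$ at which the maximum defining $\nu$ is attained. It lies in a stratum that is a gerbe over an algebraic space $M$. Let $Z$ be the fiber over the closed point of $M$ below $x$. Choose $k_m$ over which $x$ is defined, and let $Z'$ be the fiber over the corresponding point of $M(k_m)$. Put $G=\pi_1(Z',x)$ and
\[
Z''=Z'\times_{BG}BG^\circ.
\]
This is a gerbe over $k_m$ of dimension $\delta=\dim Z$, with connected $\pi_1$ and with $\nu(Z'')=\nu$. The morphism $g\colon Z''\to Z$ is representable and finite. So $F=g_!\Lambda$ is a sheaf on whose stalks Frobenius has finite order, and $\rH^*_c(Z,F)$ has the same weights as $\rH^*_c(Z'')$ in each degree. Apply Lemma \ref{3le:survive} to $Z''$, and take $i=2\delta-e$.

The condition in (3) says precisely that $\nu=1$. If it holds, then (1) is Deligne's bound. If it fails, extend the sheaf of (2) by zero to $X$. The weight found in (2) exceeds $i$ by $(2\delta-i)(1-1/\nu)>0$.
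\end{proof}

\begin{example}
Let $E$ be an elliptic curve over $k$, let $n$ be odd, and put $X=K(E,n)$. Then $d=-1$ and $\nu=n+1$. By Lemma \ref{2le:EM}, the cohomology $\rH^*_c(X)$ lies in the degrees $-2-(n+1)m$ for $m\geq0$, where it has dimension $m+1$ and weight $-2-m$. So the bounds of Theorem \ref{0th:weights} (1) and Proposition \ref{3pr:growth} are both attained. If $\alpha,\beta$ are the eigenvalues on $\rH^1(E)$, the trace formula reads
\[
\frac1{|E(k)|}=\frac1q\sum_{a,b\geq0}\alpha^{-a}\beta^{-b}.
\]
\end{example}

\end{document}
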